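\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist[enumerate]{label=(\roman*),itemsep=0pt}
\allowdisplaybreaks
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\EQ}{\mathsf{E}^{\mathsf{Q}}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ue}{\underline{e}}
\newcommand{\ove}{\overline{e}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Sharp local limit theorem for random walk in Dirichlet environment in the stable regime, in dimension $d\ge2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For the random walk in Dirichlet environment on $\ZZ^d$, $d\ge2$, with non-zero drift and trap exponent $\kappa\in(0,2)$, we give an equivalent of the annealed probability $\sP_0(X_n=x)$. A single formula holds uniformly, from the window of stable fluctuations to arbitrarily strong slowdowns. The scale of the stable law is expressed through the tail of the Green function at the origin. This is a local form of the limit theorems of Perrel ($d\ge3$, $1<\kappa<2$, under condition~$\mathbf{(T)}$) and Poudevigne ($d\ge3$, $\kappa<1$). No ballisticity condition is assumed.
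\end{abstract}

\section*{Introduction}

In a Dirichlet environment, the transition probabilities out of the sites of $\ZZ^d$ are independent Dirichlet vectors; see \cite{ST} for a survey. Such an environment is not uniformly elliptic. Some edges retain the walk for a long time, and the tail of this time has an explicit exponent $\kappa$ \cite{Tou09}. When $\kappa<2$ and the drift is non-zero, these traps produce stable laws. In dimension $d\ge3$, this was shown by Poudevigne \cite{Pou} for $\kappa<1$, and by Perrel \cite{Per} for $1<\kappa<2$ under Sznitman's condition~$\mathbf{(T)}$. Both results are convergences in distribution, with unspecified constants.

Here we determine the probability of finding the walk at a given site at a given time, up to a factor $1+o(1)$. The formula holds for all $d\ge2$ and all $\kappa<2$, including $\kappa=1$. It shows stable behaviour along the drift and Gaussian behaviour across it. It stays valid however late the walk is, so it also gives exact local asymptotics for moderate and large slowdowns. The functional theorem of \cite{Per} follows from the same estimates, with its constants identified, in all dimensions $d\ge2$ and without $\mathbf{(T)}$.

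The main step is an equivalent for the probability that a renewal time takes one given value. Previously, polynomial upper bounds on its tail were obtained in \cite{BRS}, and an equivalent of its tail in \cite{Per}, each under a ballisticity condition. For uniformly elliptic environments, directional transience has recently been shown to imply ballisticity \cite{OAI} and condition~$\mathbf{(T)}$ \cite{RRSW}. These results do not apply to Dirichlet environments. We control the distance between renewals by a direct argument, based on Sabot's time reversal property \cite{Sab11}.

On $\ZZ$, the scale of the stable law can be written in terms of Kesten's tail constant \cite{ESTZ}. In our formulas, that role is played by the tail constant of the Green function.

\section{Description of the model and known results}

Throughout, $d\ge2$. We write $x=(x_1,x')\in\ZZ\times\ZZ^{d-1}$ and call $x_1$ the \emph{level} of $x$. The supremum norm is $|x|$, its closed balls in $\ZZ^d$ are $B(x,r)$, and $B_r=B(0,r)$. An oriented edge is $e=(\ue,\ove)$. The edges leaving and entering a set $D$ form $\partial_+D$ and $\partial_-D$. The notation $O(L^{-\infty})$ means $O(L^{-p})$ for every $p$. Constants $c,C$ may change from line to line.

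\subsection{Dirichlet environment}

\paragraph{Quenched and annealed laws.}
Let $e_1,\dots,e_d$ be the canonical basis and $e_{i+d}=-e_i$. Give the edge $e=(x,x+e_i)$ the weight $\alpha(e)=\alpha_i>0$. Under $\PP$, the vectors $(\omega(e))_{\ue=x}$ are independent and Dirichlet distributed with parameters $(\alpha(e))_{\ue=x}$. The Markov chain $X$ with transitions $\omega$ started at $x$ has law $\sP^\omega_x$, and $\sP_x=\EE[\sP_x^\omega(\cdot)]$. The quenched Green function of the walk killed outside $D$ is $G_D(x,y)$, and $G=G_{\ZZ^d}(0,0)$. Set
\[
\alpha_0=\sum_{i=1}^{2d}\alpha_i,\qquad d_\alpha=\sum_{i=1}^{2d}\alpha_ie_i,\qquad
\kappa_j=2\alpha_0-\alpha_j-\alpha_{j+d},\qquad \kappa=\min_{j\le d}\kappa_j .
\]

\paragraph{Directional transience.}
We always assume $d_\alpha\ne0$. Write $\alpha_+=\alpha_1$ and $\alpha_-=\alpha_{1+d}$. After a lattice symmetry, $b:=\alpha_+-\alpha_->0$. Let $\cN$ be the event that the walk never visits a negative level.

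\begin{theorem}[\cite{Tou15}, Corollary 1 and Theorem 2]\label{known}
Under $\sP_0$, almost surely, the level of $X_n$ tends to $+\infty$ and $X_n/|X_n|\to d_\alpha/|d_\alpha|$. Moreover $\sP_0(\cN)=b/\alpha_+$.
\end{theorem}

\subsection{Renewal structure and the (T) condition}

A level $l\ge1$ is a renewal level if the walk never goes below $l$ after reaching it. Let $T_1<T_2<\cdots$ be the hitting times of the renewal levels, $T_0=0$, and $\sQ_0=\sP_0(\cdot\mid\cN)$, with expectation $\EQ$. The paths $(X_n-X_{T_{j-1}})_{T_{j-1}\le n\le T_j}$ are called \emph{blocks}. By \cite{SZ}, they are independent under $\sP_0$, and for $j\ge2$ they have the law of the first block under $\sQ_0$. Under $\sQ_0$ they are i.i.d. The \emph{radius} of the first block is $R_1=\max_{n\le T_1}|X_n|$.

Condition $\mathbf{(T)}$ in a direction of transience asks that the radius of the first block in that direction have an exponential moment. It holds when $\sum_{j\le d}|\alpha_j-\alpha_{j+d}|>1$ \cite{Tou09}. For $1<\kappa<2$, let $\mathcal S^\kappa$ be the L\'evy process with exponent $-|\theta|^\kappa(1-i\operatorname{sgn}(\theta)\tan\frac{\pi\kappa}2)$.

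\begin{theorem}[\cite{Per}]\label{perrel}
Let $d\ge3$ and $1<\kappa<2$, assume $\mathbf{(T)}$, and let $v$ be the velocity. For some $c_3>0$, the process $n^{-1/\kappa}(X_{\lfloor nt\rfloor}-ntv)$ converges in law under $\sP_0$ to $-c_3\mathcal S^\kappa d_\alpha$ in the $M_1$-topology. Analogous limits hold for the renewal times and the running maximum.
\end{theorem}

\section{Main results}

\subsection{Limit theorems}

Our constants are read from the law of $G$.

\begin{theorem}\label{green}
For every value of $\kappa$, the limit $C_G=\lim_{t\to\infty}t^\kappa\PP(G>t)$ exists in $(0,\infty)$.
\end{theorem}

Define
\begin{equation}\label{constants}
\lambda=2^{\kappa-1}\kappa\,\Gamma(\kappa+1)\,C_G,\qquad\text{and, if }\kappa>1,\qquad m=\alpha_0-1+\EE[G].
\end{equation}
For $\kappa<2$, let $Z$ be the stable L\'evy process with
\[
\log E[e^{i\theta Z_1}]=\kappa\lambda\int_0^\infty\bigl(e^{i\theta t}-1-i\theta t\,\iota(t)\bigr)\,t^{-1-\kappa}\,dt,
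\]
where $\iota(t)$ is $0$, $\mathbf 1_{t\le1}$ or $1$ according as $\kappa<1$, $\kappa=1$ or $\kappa>1$. Let $\psi$ be the density of $Z_1$, and put
\[
m_s=\begin{cases}0&\text{if }\kappa<1,\\ \lambda\log s+m_*&\text{if }\kappa=1,\\ m&\text{if }\kappa>1,\end{cases}
\qquad\qquad
\psi_s(n)=\frac1{s^{1/\kappa}}\,\psi\Bigl(\frac{n-sm_s}{s^{1/\kappa}}\Bigr).
\]
The constant $m_*$ is given in \eqref{mstar}. We write each site as
\[
x=s\,d_\alpha+(0,y),\qquad s=x_1/b,\quad y=y(x)\in\RR^{d-1}.
\]
The pair $(X_n,n)$ lies in the lattice $\LL=\{(x,n)\in\ZZ^{d+1}: n\equiv x_1+\dots+x_d \bmod 2\}$.

\begin{theorem}\label{main}
Let $d\ge2$, $d_\alpha\neq0$ and $0<\kappa<2$. There is a positive definite matrix $\Sigma$ such that, if $g_s$ is the centred Gaussian density on $\RR^{d-1}$ with covariance $s\Sigma$, then
\begin{equation}\label{eq:main}
\sP_0(X_n=x)\sim\frac2b\;g_s(y)\,\Bigl(m_s+\frac{n-sm_s}{\kappa s}\Bigr)\,\psi_s(n)\qquad\text{as }s\to\infty .
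\end{equation}
For every $A>0$, this holds uniformly over all $(x,n)\in\LL$ such that
\[
|y|\le A\sqrt s\qquad\text{and}\qquad
n\ge\begin{cases}sm_s-As^{1/\kappa}&\text{if }\kappa\ge1,\\ s^{1/\kappa}/A&\text{if }\kappa<1.\end{cases}
\]
\end{theorem}

There is no upper bound on $n$. For instance, let $1<\kappa<2$ and $v=d_\alpha/m$. If $n-sm=O(s^{1/\kappa})$, the right-hand side of \eqref{eq:main} is equivalent to $\frac{2m}b g_s(y)\psi_s(n)$, which is the local form of Theorem~\ref{perrel}. If $x=\theta nv+O(\sqrt n)$ with $0<\theta<1$, we get instead
\[
\sP_0(X_n=x)\sim\frac{2\lambda}b\,\frac{1+(\kappa-1)\theta}{(1-\theta)^{1+\kappa}}\;g_s(y)\,n^{-\kappa}.
\]
A local limit theorem in the supremum norm over all of $\ZZ^d$ would be false in general. Staying on one edge gives $\sP_0(X_{2n}=0)\ge cn^{-\kappa}$, which for $d\ge4$ exceeds the height $n^{-1/\kappa-(d-1)/2}$ of the central peak.

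For the functional theorem, put $a_n=n^{1/\kappa}$ if $\kappa<2$. If $\kappa=2$, put $a_n=\sqrt{n\log n}$ and let $Z$ be a Brownian motion of variance $\lambda$.

\begin{theorem}\label{functional}
Let $d\ge2$, $d_\alpha\ne0$ and $1<\kappa\le2$. Set $v=d_\alpha/m$, $\tau=\EQ[T_1]$ and $S_t=\max_{k\le t}\langle X_k,\hat u\rangle$, where $\langle d_\alpha,\hat u\rangle>0$. Under $\sP_0$,
\[
\frac{T_{\lfloor nt\rfloor}-n\tau t}{a_n}\Rightarrow Z_{\tau t/m},\qquad
\frac{S_{nt}-nt\langle v,\hat u\rangle}{a_n}\Rightarrow-Z_{t/m}\langle v,\hat u\rangle,\qquad
\frac{X_{\lfloor nt\rfloor}-ntv}{a_n}\Rightarrow-Z_{t/m}\,v,
\]
the first in the $J_1$-topology and the others in the $M_1$-topology. In particular, for $\kappa<2$ the constant of Theorem~\ref{perrel} is
\[
c_3=m^{-1-1/\kappa}\Bigl(\frac{2^{\kappa-2}\pi\kappa^2\,C_G}{\sin(\pi\kappa/2)}\Bigr)^{1/\kappa}.
\]
\end{theorem}

These limit theorems are annealed, and we have no closed form for $C_G$ or $\Sigma$. We do not prove $\mathbf{(T)}$ itself. We prove that $R_1$ has all polynomial moments, which is enough.

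\subsection{Sketch of proof}

\begin{enumerate}
\item If independent Gamma masses are injected through the boundary of a domain, independent Gamma masses come out. Through a boundary facing the drift, more mass enters than leaves. An energy estimate then shows that long backtracks are very unlikely.
\item The same flows bound the Green function away from a bounded number of sites. Hence a long block spends almost all its time on one edge.
\item Erasing the back-and-forths on that edge, as in the partially forgotten walk of \cite{Pou}, gives an exact formula and an equivalent of $\sQ_0(T_1=t)$.
\item An identity relates the local times of a block to the returns to the origin. This identifies $\lambda$ and $m$.
\item We sum the blocks, separating the contribution of a single very long one, and add the block in progress at time $n$.
\end{enumerate}

\section{Local tail of the renewal times}

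In this section $\kappa>0$ is arbitrary.

\subsection{Preliminary 1: stationary flows}

We use the time reversal property \cite[Lemma 1]{Sab11} in the following form. Take a finite strongly connected directed graph whose weights have null divergence, meaning that the total weights entering and leaving each vertex agree. Let $\omega$ be its Dirichlet environment and $\pi$ an invariant measure. Then the vectors $(\pi(\ue)\omega(e)/\pi(x))_{\ove=x}$ are independent and Dirichlet distributed with parameters $(\alpha(e))_{\ove=x}$. Multiple edges are allowed, since they can be subdivided.

Let $D\subset\ZZ^d$ be finite. Let $z_e$, $e\in\partial_-D$, be independent Gamma variables of shapes $\alpha(e)$ and scale $1$, independent of $\omega$. The \emph{stationary flow} of $D$ is defined by
\[
\pi(x)=\sum_{e\in\partial_-D}z_e\,G_D(\ove,x)\quad(x\in D),\qquad z_e=\pi(\ue)\,\omega(e)\quad(\ue\in D).
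\]
We have $\pi(x)=\sum_{\ue=x}z_e=\sum_{\ove=x}z_e$ on $D$. Hence, for any function $F$, with $\nabla_eF=F(\ove)-F(\ue)$,
\begin{equation}\label{balance}
\sum_{\ue\in D}z_e\nabla_eF=\sum_{e\in\partial_+D}z_eF(\ove)-\sum_{e\in\partial_-D}z_eF(\ove).
\end{equation}

\begin{lemma}\label{burke}
For any positive weights on $\ZZ^d$ with null divergence, the variables $z_e$, $e\in\partial_+D$, and the vectors $(z_e/\pi(x))_{\ove=x}$, $x\in D$, are independent. They are respectively Gamma and Dirichlet distributed, with parameters $\alpha(e)$.
\end{lemma}

\begin{proof}
Contract $D^c$ to one vertex $\partial$. Put $\pi(\partial)=\sum_{\partial_-D}z_e$, and $\omega(e)=z_e/\pi(\partial)$ on $\partial_-D$. This gives a Dirichlet environment with null divergence, independent of the Gamma variable $\pi(\partial)$, for which $\pi$ is invariant. Apply time reversal and multiply the vector at $\partial$ by $\pi(\partial)$.
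\end{proof}

We return to the weights $\alpha_i$. Let $\Phi(x)$ be the average of $\log\pi$ over $B(x,K)$, whenever this cube lies in $D$. As in \cite{Sab11,Sab13}, we estimate $\pi$ with flows of small energy.

\begin{lemma}\label{logpi}
For every $q>0$ there are $K\ge1$ and $C$, independent of $D,x,y$, such that $E[e^{q|\Phi(x)|}]\le C$ if $d\ge3$, while if $d=2$
\[
E[e^{q|\Phi(x)|}]\le C(\operatorname{diam}D)^C,\qquad E[e^{q|\Phi(x)-\Phi(y)|}]\le C(2+|x-y|)^C .
\]
\end{lemma}

\begin{proof}
Let $\varphi=\log\pi-\Gamma'(\alpha_0)/\Gamma(\alpha_0)$ on $D$, and $\varphi=0$ elsewhere. For $\ue\in D$, let $U_e$ be $\log\omega(e)$ minus its mean. Let $V_e$ be the centred version of $\log(z_e/\pi(\ove))$ if $\ove\in D$, and of $\log z_e$ otherwise. Computing the means with Lemma~\ref{burke} gives $\nabla_e\varphi=U_e-V_e$.

Each of the families $U$ and $V$ consists of independent groups of at most $2d$ centred variables with exponential moments. By H\"older's inequality there are $c,C$ such that
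\begin{equation}\label{subgauss}
E\Bigl[\exp\sum_{\ue\in D}\theta_e\nabla_e\varphi\Bigr]\le\exp\Bigl(C\sum_{\ue\in D}\theta_e^2\Bigr)\qquad\text{whenever }\max_e|\theta_e|\le c .
\end{equation}

Let $\theta^x$ be the electrical current in $\ZZ^d$ whose divergence is the uniform probability on $B(x,K)$. The gradient estimate for the Green function of simple random walk, or for its potential kernel if $d=2$ \cite[Chapter 4]{LL}, gives $|\theta^x_e|\le C(K+|\ue-x|)^{1-d}$. Orient each unoriented edge meeting $D$ so that it starts in $D$. By summation by parts, the average of $\varphi$ on $B(x,K)$ is $-\sum\theta^x_e\nabla_e\varphi$, summed over these edges.

For $K$ large, \eqref{subgauss} applies to $\pm q\theta^x$ and $\pm q(\theta^x-\theta^y)$. The energy of $\theta^x$ on these edges is $O(1)$ if $d\ge3$, and $O(\log\operatorname{diam}D)$ if $d=2$. Finally, $\theta^x-\theta^y$ is an average of translates of the unit current from $x$ to $y$, whose energy in $\ZZ^2$ is $O(\log(2+|x-y|))$.
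\end{proof}

\subsection{Preliminary 2: regular sites}\label{regular}

Fix $M,\delta>0$, and take $K$ from Lemma~\ref{logpi} with $q=(M+d+2)/\delta$. Given a large $L$, call a site \emph{bad} if one of its transition probabilities is less than $L^{-\delta/K}$. Call $x$ \emph{regular} if $B(x,K)$ contains no bad site. Since $\pi(\ove)\ge\pi(\ue)\omega(e)$ inside $D$,
\begin{equation}\label{pointwise}
|\log\pi(x)-\Phi(x)|\le d\delta\log L\qquad\text{if $x$ is regular and }B(x,K)\subset D.
\end{equation}
A site is bad with probability $O(L^{-2c_0})$, where $c_0=\delta\min_i\alpha_i/(2K)$. By independence, there is $K'=K'(M,\delta)$ such that, uniformly over sets $S$ of at most $L^{c_0}$ sites,
\begin{equation}\label{few}
\PP(S\text{ contains more than $K'$ irregular sites})=O(L^{-M-d}).
\end{equation}

\subsection{The distance travelled between two renewals}

For an integer $N\ge2$, put $\rho(x)=x_1-\lfloor|x'|/N\rfloor$. Let $h_L(x)$ be the quenched probability, starting from $x$, of hitting $\{\rho\le-L\}$ strictly before $\{x_1\ge L\}$.

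\begin{lemma}\label{pyramid}
If $N$ is large enough, then $\EE[h_L(0)]=O(L^{-\infty})$.
\end{lemma}

\begin{proof}
Fix $M$, and use Section~\ref{regular} with $\delta=1/(4d+24)$. Write $h=h_L$ and $r=\lceil\log^2L\rceil$. The function $h$ vanishes on $\{x_1\ge L\}$, is harmonic on $\{\rho>-L,\ x_1<L\}$, and is subharmonic on $\{\rho>-L\}$. For integers $-L/2\le k\le0$, let $(\pi^k,z^k)$ be the stationary flow of the pyramid $D_k=\{\rho>k,\ x_1<2L\}$.

Tile $\ZZ^{d-1}$ by cubes $I$ of $r^{d-1}$ points. Choose a site $x_{I,k}$ with $\rho=k$ projecting into $I$. Let $\bar h_{I,k}$ and $o_{I,k}$ be the maximum and the oscillation of $h$ on $B(x_{I,k},2r)$. Call $(I,k)$ \emph{active} if this cube meets $\{x_1<L\}$; otherwise both numbers vanish. There are $O(L^d)$ active pairs. Put $W_k=\sum_Io_{I,k}^2$.

\paragraph{Step 1: balance at the boundary.}
Attach to $I$ the boundary edges of $D_k$ whose outer endpoint has $\rho=k$ and projects into $I$. They lie in $B(x_{I,k},2r)$. On the boundary edges attached to no tile, $h=0$.

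If $(I,k)$ is active, the attached edges are $r^{d-1}$ entering edges of weight $\alpha_+$, as many exiting edges of weight $\alpha_-$, and at most $C(d)r^{d-1}/N$ edges orthogonal to $e_1$. Take $N$ large, depending only on the weights. By Lemma~\ref{burke} and Chernoff's bound, with probability $1-O(L^{-\infty})$, every active pair has outflow at most $(\alpha_-+b/3)r^{d-1}$ and inflow at least $(\alpha_+-b/3)r^{d-1}$.

Now $\nabla_e(h^2)=(\nabla_eh)^2+2h(\ue)\nabla_eh$. Subharmonicity and \eqref{balance} for $F=h^2$ give
\begin{align}
\sum_{\ue\in D_k}z^k_e(\nabla_eh)^2
&\le r^{d-1}\sum_I\Bigl[(\alpha_-+\tfrac b3)\,\bar h_{I,k}^2-(\alpha_+-\tfrac b3)(\bar h_{I,k}-o_{I,k})^2\Bigr]\notag\\
&\le r^{d-1}\Bigl(CW_k-c\sum_I\bar h_{I,k}^2\Bigr),\label{energy}
\end{align}
because $\alpha_-+b/3<\alpha_+-b/3$.

\paragraph{Step 2: lower bound on the flow.}
By \eqref{few}, with probability $1-O(L^{-M})$, every cube of radius $3r$ meeting some $D_k$ has at most $K'$ irregular sites. We claim that, with probability $1-O(L^{-M})$, for all $k$,
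\begin{equation}\label{lower}
\pi^k(x)\ge L^{-(d+5)\delta}\qquad\text{for all regular $x$ with }\rho(x)\ge k+2r,\ x_1\le3L/2.
\end{equation}
If $d\ge3$, Lemma~\ref{logpi} and a union bound give $|\Phi(x)|\le\delta\log L$ for all these $k$ and $x$, and \eqref{pointwise} concludes.

If $d=2$, they give $|\Phi(x)-\Phi(y)|\le\delta\log L$ whenever $|x-y|\le r$ and both are defined. Lemma~\ref{planar} in the Appendix provides such a site $y$ which is regular and satisfies $\pi^k(y)\ge L^{-\delta}$. Applying \eqref{pointwise} at $y$ and at $x$ proves \eqref{lower}.

In particular, $z^k_e\ge L^{-1/4}$ on all edges starting from the sites in \eqref{lower}.

\paragraph{Step 3: iteration.}
Let $(I,j)$ be active, with $k+10r\le j\le0$. One of the spheres centred at $x_{I,j}$ with radius between $2r$ and $3r$ contains only regular sites. This sphere is connected, and \eqref{lower} applies to it. By the maximum principle, the oscillation of $h$ on the sphere is at least $o_{I,j}$. (If the enclosed cube meets $\{x_1\ge L\}$, the minimum $0$ is attained on the sphere.) By Cauchy--Schwarz,
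\[
o_{I,j}^2\le Cr^dL^{1/4}\sum_{\ue\in B(x_{I,j},3r)}z_e^k(\nabla_eh)^2 .
\]
Each site lies in $O(r^d)$ of these cubes. Summing and using \eqref{energy}, we get $\sum_{j=k+10r}^0W_j\le L^{1/2}W_k$ for large $L$.

Hence $V_k=\sum_{j=k}^0W_j$ satisfies $V_k\ge(1+L^{-1/2})V_{k+10r}$. Since $V_k=O(L^d)$, this yields $W_0\le CL^d\exp(-cL^{1/2}/r)$. Finally, \eqref{energy} for $k=0$ gives $h(0)^2\le CW_0$. Thus $\EE[h(0)]=O(L^{-M})$.
\end{proof}

\begin{lemma}\label{radius}
The radius $R_1$ has moments of all orders, under $\sP_0$ and under $\sQ_0$.
\end{lemma}

\begin{proof}
Except with probability $\EE[h_l(0)]$, the walk stays in $B_{Cl}$ until it reaches level $l$. On $\cN^c$, let $Y$ be the highest level reached before level $-1$. If $Y=l$, then after hitting level $l$ the walk descends more than $l$ levels before going higher. The quenched Markov property and a union bound on the hitting point give
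\[
\sP_0(\cN^c,\,Y=l)\le(1+Cl^{d-1})\,\EE[h_l(0)]=O(l^{-\infty}).
\]
In the construction of $T_1$ by successive attempts \cite{SZ}, the first renewal level is $1$ plus a sum of a geometric number of independent copies of $Y+1$ conditioned on $\cN^c$. So it has all moments. By the first sentence of the proof, so does $R_1$.
\end{proof}

By the law of large numbers and Theorem~\ref{known}, there is therefore $\mu>0$ such that
\[
\EQ[X_{T_1}]=\mu\,d_\alpha .
\]

\subsection{The time spent out of the main trap}

Let $S$ be a finite set with $|S|\ge2$. Each line parallel to $e_j$ that meets $S$ contributes at least $\alpha_j+\alpha_{j+d}$ to the total weight $\alpha(\partial_+S)$. If $S$ lies on one line parallel to $e_j$, then
\[
\alpha(\partial_+S)\ge\kappa_j+(|S|-2)(\alpha_0-\alpha_j-\alpha_{j+d}).
\]
If $S$ lies on no axis-parallel line, then $\alpha(\partial_+S)\ge2\alpha_0$. Thus $\alpha(\partial_+S)\ge\kappa$, and $\kappa':=\inf_{|S|\ge3}\alpha(\partial_+S)>\kappa$.

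The next lemma extends the finite-set estimates of \cite{Tou09} to a slowly growing box. Let $R=\lfloor t^\varepsilon\rfloor$, and let $G^{(1)}\ge G^{(2)}\ge\cdots$ be the values $G_{B_R}(x,x)$, $x\in B_R$, in decreasing order.

\begin{lemma}\label{three}
For every $\eta>0$, every small enough $\varepsilon>0$ and all $0\le a'\le a\le1$,
\[
\PP\bigl(G^{(1)}\ge t^a,\ G^{(3)}\ge t^{a'}\bigr)=O\bigl(t^{-\kappa a-(\kappa'-\kappa)a'+\eta}\bigr).
\]
\end{lemma}

\begin{proof}
Use Section~\ref{regular} with $L=t$, $M=\kappa'$, a small $\delta$ and $D=B_{2R}$. Then choose $\varepsilon<\delta$ small in terms of $\delta$. In exponents below, $C$ depends only on $d$. By Lemma~\ref{logpi}, \eqref{pointwise} and \eqref{few}, except with probability $O(t^{-\kappa'})$, the box $B_{R+1}$ has at most $K'$ irregular sites, and $|\log\pi|\le(d+1)\delta\log t$ at its regular sites.

Let $U$ be the set of $x\in B_R$ such that every axis-parallel line through $x$ contains an irregular site of $B_{R+1}$. Each coordinate of such an $x$ is shared with an irregular site, so $|U|\le K'^d$.

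For $x\in B_R\setminus U$, put $F=G_{B_R}(\cdot,x)$. Equation \eqref{balance} for $F^2$ gives
\[
\sum_{\ue\in D}z_e(\nabla_eF)^2=2\pi(x)F(x).
\]
Cauchy--Schwarz along a regular line from $x$ to $B_R^c$ then yields $F(x)\le t^{C\delta}$. So the walk killed outside $B_R$ enters $U$ at most $t^{C\delta}$ times on average, and $G_{B_R}(x,x)\le t^{C\delta}G_U(x,x)$ for $x\in U$.

Give the edge $e$ the cost $c(e)=\log^+\frac1{2d\,\omega(e)}$. Let $\ell(x)$ be the least cost of a path from $x$ to $U^c$, with $\ell=0$ outside $U$. Following an optimal simple path shows that $G_U(x,x)\le(2d)^{|U|}e^{\ell(x)}$. Hence, for large $t$,
\[
G_{B_R}(x,x)\le t^{C\delta}e^{\ell(x)}\qquad(x\in B_R).
\]
Every site has an outgoing edge of cost $0$, so no set $\{\ell>u\}$ is a singleton. With $\ell^{(1)}\ge\ell^{(2)}\ge\cdots$ the ordered values of $\ell$,
\begin{align*}
\sum_{\ue\in U}\alpha(e)c(e)\ge\sum_e\alpha(e)\bigl(\ell(\ue)-\ell(\ove)\bigr)^+
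&=\int_0^\infty\alpha(\partial_+\{\ell>u\})\,du\\
&\ge\kappa\,\ell^{(1)}+(\kappa'-\kappa)\,\ell^{(3)} .
\end{align*}
For a deterministic $U$ of at most $K'^d$ sites, the left-hand side has a bounded exponential moment of order $1-\delta$, since $\EE\prod_{\ue=0}\omega(e)^{-(1-\delta)\alpha(e)}<\infty$. For small $\varepsilon$ there are at most $t^\delta$ such sets. Markov's inequality and a union bound conclude, if $\delta$ is small in terms of $\eta$.
\end{proof}

\subsection{The time spent in the main trap}

\paragraph{Skeletons.}
The possible blocks are the paths from $0$ that end on first reaching a level $l\ge1$, and that contain a step from level $k$ to level $k-1$ for each $1\le k<l$. For a path $\mathfrak b$, let $\omega_{\mathfrak b}$ be the product of $\omega$ along $\mathfrak b$. The first block equals a possible block $\mathfrak b$ with $\sP_0$-probability $\sP_0(\cN)\EE[\omega_{\mathfrak b}]$. Under $\sQ_0$, this probability is $\EE[\omega_{\mathfrak b}]$ if $\mathfrak b$ avoids the negative levels, and $0$ otherwise.

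Let $f=\{x,y\}$ be an unoriented edge. A \emph{sojourn} is a maximal time interval spent in $\{x,y\}$. Delete back-and-forths from each sojourn of a block until it contains at most one step. If something was deleted, the resulting path $\sigma$, marked with $f$, is a \emph{skeleton} of the block. Let $|\sigma|$ be its number of steps, and $\kappa(\sigma)=\kappa_j$ if $f$ is parallel to $e_j$.

Conversely, inserting $n\ge1$ back-and-forths into the sojourns of $\sigma$, in any way, gives a block. All these blocks use the same oriented edges, so they have the same range and endpoint. For large $t$, a block of length $t$ has at most one skeleton with $|\sigma|\le t^{1/3}$, since more than half of its steps must be on $f$.

\begin{lemma}\label{skeleton}
There are $\gamma>0$ and numbers $c_\sigma>0$ such that, as $t\to\infty$:
\begin{enumerate}
\item uniformly over the skeletons with $|\sigma|\le t^{1/3}$ and $|\sigma|\equiv t\bmod2$,
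\[
\sP_0(T_1=t,\text{ the first block has skeleton }\sigma)=c_\sigma\,t^{-1-\kappa(\sigma)}\bigl(1+O(t^{-1/3})\bigr);
\]
\item $\sP_0(T_1=t)=O(t^{-1-\kappa+\eta})$ for every $\eta>0$;
\item $\sP_0(T_1=t,\text{ the first block has no skeleton with }|\sigma|\le t^{1/4})=O(t^{-1-\kappa-\gamma})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that $\sigma$ has $V$ sojourns in $f=\{x,y\}$, has $i$ steps from $x$ to $y$ and $i'$ steps from $y$ to $x$, and leaves $x$ and $y$ respectively $l$ and $l'$ times. The endpoint of the block is not in $f$, so $l+l'=V+i+i'$. Write $t=|\sigma|+2n$ and $(a)_n=\Gamma(a+n)/\Gamma(a)$. By the formula for Dirichlet moments, the probability is exactly
\[
\sP_0(\cN)\,\EE[\omega_\sigma]\;\frac{(V)_n}{n!}\;
\frac{(\alpha(x,y)+i)_n\,(\alpha(y,x)+i')_n}{(\alpha_0+l)_n\,(\alpha_0+l')_n}.
\]
For $0<a\le Cn^{1/3}$ we have $\Gamma(a+n)=\Gamma(n)n^a(1+O(n^{-1/3}))$. The total power of $n$ is $-1+\alpha(x,y)+\alpha(y,x)-2\alpha_0=-1-\kappa(\sigma)$, which proves (i).

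(ii) and (iii). Take a small $\eta>0$, and $R=\lfloor t^\varepsilon\rfloor$ with $\varepsilon$ small in terms of $\eta$. Outside an event of probability $O(t^{-\infty})$, we have $R_1\le R$, and each $x\in B_R$ is visited at most $G_{B_R}(x,x)\log^2t$ times before the exit from $B_R$. Then $T_1=t$ forces $G^{(1)}\ge t^{1-\eta}$.

Let $J$ be the time the block spends outside its two most visited sites. If $3J+2\le t^{1/4}$, these sites are adjacent and give a skeleton of length at most $3J+2$. So the event in (iii) forces $3J+2>t^{1/4}$, and therefore $G^{(3)}\ge t^{1/4-\eta}$.

A Markov chain with $k$ states visits a new state at a given time $t>k$ with probability at most $k^2/t$ \cite[Proposition 1.1]{NPZ}. The site $X_{T_1}$ is new at time $T_1$. Applying this to the walk killed outside $B_R$, we get in every environment
\[
\sP_0^\omega(T_1=t,\ R_1\le R)\le(|B_R|+1)^2/t .
\]
Integrate this bound over the environments just described, using Lemma~\ref{three} with $a=1-\eta$ and $a'\in\{0,\frac14-\eta\}$. Since $\eta$ is arbitrarily small, (ii) and (iii) follow.
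\end{proof}

Let $N_x$ be the number of visits to $x$ before $T_1$. In the next lemma, $\lambda$ is defined by (i); we show afterwards that it agrees with \eqref{constants}.

\begin{lemma}\label{tail}
There are $\gamma>0$, $\lambda\in(0,\infty)$ and numbers $c(\xi)\ge0$, $\xi\in\ZZ^d$, such that:
\begin{enumerate}
\item $t^{1+\kappa}\sQ_0(X_{T_1}=\xi,\,T_1=t)\to c(\xi)$ as $t\to\infty$ with $(\xi,t)\in\LL$, and $\sum_\xi c(\xi)=2\kappa\mu\lambda$;
\item $\sQ_0(T_1>t)=\mu\lambda t^{-\kappa}+O(t^{-\kappa-\gamma})$;
\item $\sP_0(T_1=t,\,R_1\ge r)\le C_p\,r^{-p}t^{-1-\kappa}$ for all $p,r,t\ge1$, and likewise under $\sQ_0$;
\item $\EQ[\#\{x:N_x\ge n\}]\sim2\mu\lambda(2n)^{-\kappa}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We decrease $\gamma$ when necessary. Consider first the skeletons with $\kappa(\sigma)=\kappa$. A block of length $t$ having one with $t^{1/4}<|\sigma|\le t^{1/3}$ is counted in Lemma~\ref{skeleton}(iii). By Lemma~\ref{skeleton}(i), the corresponding $c_\sigma$ with $|\sigma|\equiv t$ sum to $O(t^{-\gamma})$. Using this at the times $2^i$ and $2^i+1$, we find
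\[
\sum_{\kappa(\sigma)=\kappa,\ |\sigma|>t^{1/4}}c_\sigma=O(t^{-\gamma}).
\]
Next let $\kappa_j>\kappa$. Apply Lemma~\ref{skeleton}(i) and (ii) at the first two integer times above $t^{3/4}$. The $c_\sigma$ with $\kappa(\sigma)=\kappa_j$ and $|\sigma|\le t^{1/4}$ then sum to $O(t^{3(\kappa_j-\kappa)/4+\eta})$. So these skeletons contribute $O(t^{-1-\kappa-\gamma})$ to $\sP_0(T_1=t)$.

It follows that, uniformly over events $\mathcal A$ determined by the range and endpoint of the first block,
\begin{equation}\label{series}
t^{1+\kappa}\,\sP_0(T_1=t,\ \mathcal A)=\sum_{\sigma\in\mathcal A,\ \kappa(\sigma)=\kappa,\ |\sigma|\equiv t}c_\sigma+O(t^{-\gamma}),
\end{equation}
and the series converges. Skeletons avoiding the negative levels exist with $f$ in any direction. This gives (i) and, summing over both parities, (ii).

For $t\le r^{p/\gamma}+2$, (iii) follows from Lemma~\ref{radius}. For larger $t$, use \eqref{series} with $\mathcal A=\{R_1\ge r\}$ to compare $t$ with a time of the same parity in $[r^{p/\gamma},r^{p/\gamma}+2]$.

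For (iv), discard the blocks with $T_1\ge n^3$, and those with $T_1\ge n$ and no skeleton of length at most $T_1^{1/4}$. They have probability $O(n^{-\kappa-\gamma})$. The count is at most $(2R_1+1)^d$, so they contribute $o(n^{-\kappa})$ by H\"older's inequality. For the other blocks the count is at most $2$. Given $\eta>0$, for large $n$ it equals $0$ if $T_1\le(2-\eta)n$ and $2$ if $T_1\ge(2+\eta)n$. Now use (ii).
\end{proof}

\subsection{Conclusion: identification of the constants}

The next identity was suggested by the identity on hitting probabilities of Perrel and Sabot \cite{PS}. Its proof uses only the means in Lemma~\ref{burke}.

\begin{lemma}\label{occupation}
For every $n\ge1$,
\[
\EQ[\#\{x:N_x\ge n\}]=\mu\,(\alpha_0+n-1)\,\EE\bigl[G^{-1}(1-G^{-1})^{n-1}\bigr].
\]
\end{lemma}

\begin{proof}
Let $D=[-L,L]\times[-L^2,L^2]^{d-1}$. Let $u(x)$ be the quenched probability of hitting $0$ from $x$ before leaving $D$. Let $q$ be the quenched probability of returning from $0$ to $0$ before leaving $D$.

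\paragraph{Step 1: an identity in $D$.}
Take any weights $\alpha'$ with null divergence, with total weight $\alpha'_0$ at the origin and expectation $\EE'$. By Lemma~\ref{burke} in $D\setminus\{0\}$, the mean flow into $0$ is $\alpha_0'$. Splitting this flow according to its source gives
\[
\alpha_0'=\sum_{e\in\partial_-D}\alpha'(e)\,\EE'[u(\ove)]+\alpha_0'\,\EE'[q].
\]
Now $q^{n-1}=\sum\omega_{\mathfrak c}$, summed over the closed paths $\mathfrak c$ in $D$ from $0$ with exactly $n-1$ returns. Biasing $\PP$ by $\omega_{\mathfrak c}$ gives the Dirichlet law whose weights $\alpha'$ are increased by the edge counts of $\mathfrak c$. These weights have null divergence, agree with $\alpha$ on $\partial_-D$, and satisfy $\alpha'_0=\alpha_0+n-1$. Multiplying by $\EE[\omega_{\mathfrak c}]$ and summing, we obtain
\begin{equation}\label{finite}
\sum_{e\in\partial_-D}\alpha(e)\,\EE[u(\ove)\,q^{n-1}]=(\alpha_0+n-1)\,\EE[(1-q)\,q^{n-1}].
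\end{equation}

\paragraph{Step 2: the limit $L\to\infty$.}
On the right, $1-q\to1/G$. On the left, $\EE[u(\ove)q^{n-1}]$ is the annealed probability, from $\ove$, of visiting $0$ at least $n$ times before leaving $D$. There are polynomially many terms. By Lemma~\ref{radius}, we may therefore assume in each of them that the first $L+1$ blocks have radius at most $\sqrt L/2$.

Then, until $T_{L+1}$, the walk stays within distance $L^{3/2}$ of its start and never backtracks by more than $\sqrt L$ levels. Afterwards it stays more than $L$ levels above its start. So only the edges entering at level $-L$ in direction $e_1$ contribute. Translate their endpoints to the origin. Up to $o(1)$, the left-hand side of \eqref{finite} becomes
\[
\alpha_+\sP_0(\cN)\;\EQ\bigl[\#\{x:\ x_1=L,\ x\text{ is visited at least $n$ times}\}\bigr].
\]
Under $\sQ_0$, the renewal levels form an aperiodic renewal process with mean spacing $b\mu$, and all visits to a site occur in a single interval $[T_{j-1},T_j)$. By the renewal theorem, the last expectation tends to $\EQ[\#\{x:N_x\ge n\}]/(b\mu)$. Finally, $\alpha_+\sP_0(\cN)=b$.
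\end{proof}

\begin{proof}[Proof of Theorem~\ref{green}]
Lemmas~\ref{tail}(iv) and~\ref{occupation} give $\EE[G^{-1}(1-G^{-1})^{n-1}]\sim2^{1-\kappa}\lambda n^{-1-\kappa}$. Summing, $\EE[(1-G^{-1})^n]\sim2^{1-\kappa}\lambda\kappa^{-1}n^{-\kappa}$. Karamata's Tauberian theorem, applied to $-\log(1-G^{-1})$, yields
\[
\PP(G>t)\sim\frac{2^{1-\kappa}\lambda}{\kappa\,\Gamma(\kappa+1)}\,t^{-\kappa}.
\]
This proves the theorem, and shows that the constant $\lambda$ of Lemma~\ref{tail} is that of \eqref{constants}.
\end{proof}

If $\kappa>1$, summing Lemma~\ref{occupation} over $n$ gives $\tau=\mu m$. If $\kappa=1$, Lemma~\ref{tail}(ii) allows us to define
\begin{equation}\label{mstar}
m_*=\lim_{t\to\infty}\bigl(\mu^{-1}\EQ[T_1\mathbf 1_{T_1\le t}]-\lambda\log t\bigr).
\end{equation}
For every $\kappa<2$, the classical stable limit theorem now reads
\begin{equation}\label{stable}
s^{-1/\kappa}(T_j-sm_s)\Rightarrow Z_1,\qquad s=j\mu\to\infty .
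\end{equation}

\section{Limit theorems for the random walk}

\subsection{Sums of blocks}

Let $\kappa<2$. The density $\psi$ is smooth. It is positive on $\RR$ if $\kappa\ge1$, and exactly on $(0,\infty)$ if $\kappa<1$. Moreover $|w|^{1+\kappa}\psi(w)$ tends to $\kappa\lambda$ at $+\infty$ and to $0$ at $-\infty$ \cite{Zol}. Put
\[
P_j(x,n)=\sP_0(X_{T_j}=x,\,T_j=n),\qquad
\chi_s(n)=\frac1{s^{1/\kappa}}\Bigl(1+\frac{|n-sm_s|}{s^{1/\kappa}}\Bigr)^{-1-\kappa}.
\]
Let $\phi$ be the centred Gaussian density on $\RR^d$ with the covariance of $X_{T_1}$ under $\sQ_0$; it is non-degenerate by Step~1 below. We follow the Fourier and big-jump methods of \cite{Don89,Don91,Ber}.

\begin{lemma}\label{sums}
Write $s=j\mu$ and $\zeta=(x-sd_\alpha)/\sqrt j$. As $j\to\infty$, uniformly over $(x,n)\in\LL$,
\begin{align}
P_j(x,n)&\le Cj^{-d/2}(1+|\zeta|)^{-2}\chi_s(n),\label{dom}\\
P_j(x,n)&=j^{-d/2}\bigl[\,2\phi(\zeta)\psi_s(n)+o(\chi_s(n))\bigr].\label{asy}
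\end{align}
\end{lemma}

\begin{proof}
Write $a=s^{1/\kappa}$, $u=n-sm_s$ and $w=|u|/a$.

\paragraph{Step 1: the central window.}
By \eqref{stable} and the central limit theorem, $((X_{T_j}-sd_\alpha)/\sqrt j,\ (T_j-sm_s)/a)$ has convergent marginals. Any joint limit is infinitely divisible, with a Gaussian first marginal and a second marginal without Gaussian part. These marginals are therefore independent.

Consider the blocks with steps $(e_1)$, $(\pm e_i,e_1)$ for $2\le i\le d$, and $(e_1,-e_1,e_1,e_1)$. They show that the differences of the possible values of $(X_{T_1},T_1)$ under $\sQ_0$ generate $\LL$. So the characteristic function $\hat q(\theta,\vartheta)$ of this pair has modulus $1$ only at $0$ and $(\pi,\dots,\pi)$, modulo $2\pi$. Near $0$, $|\hat q|\le1-c|\theta|^2$. Conditioning on $X_{T_1}=\xi$, for one $\xi$ with $c(\xi)>0$, also gives $|\hat q|\le1-c|\vartheta|^\kappa$ there.

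Fourier inversion and dominated convergence now yield, uniformly on $\LL$,
\begin{equation}\label{bulk}
P_j(x,n)=j^{-d/2}\bigl[\,2\phi(\zeta)\psi_s(n)+o(a^{-1})\bigr],\qquad
\sP_0(X_{T_j}=x)=j^{-d/2}[\phi(\zeta)+o(1)].
\end{equation}
The first block only contributes a factor tending to $1$. This proves \eqref{asy} for bounded $w$. It also bounds the atoms of a sum of at least $j/4$ blocks: they are $O(j^{-d/2}a^{-1})$ in space-time, and $O(j^{-d/2})$ in space.

\paragraph{Step 2: no long block.}
Call a block \emph{long} if its duration exceeds $H=\varepsilon a(1+w)$, where $\varepsilon=\kappa/(32+16\kappa)$. Split the $j$ blocks into three nearly equal groups, and share the centrings $sd_\alpha$ and $sm_s$ proportionally among them. On $\{X_{T_j}=x,T_j=n\}$, some group deviates in space by at least $|\zeta|\sqrt j/3$, and some group deviates in time by at least $aw/3$.

The first event has probability $O((1+|\zeta|)^{-4})$, by a fourth moment bound. For the second, replace the durations exceeding $H$ by $0$. By Lemma~\ref{tail}, as $w\to\infty$, the sum over a group then has variance $O(jH^{2-\kappa})=O(H^2w^{-\kappa})$, and its mean is within $o(aw)$ of its centring. By Bennett's inequality, a time deviation in a group without long block has probability
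\[
O\bigl((1+w)^{-\kappa/(8\varepsilon)}\bigr)=O\bigl((1+w)^{-4-2\kappa}\bigr).
\]
Apply Cauchy--Schwarz to these two events, and the atom bound to a group involved in neither. The configurations with no long block contribute at most
\begin{equation}\label{nolong}
Cj^{-d/2}(1+|\zeta|)^{-2}(1+w)^{-1}\chi_s(n).
\end{equation}

\paragraph{Step 3: a long block.}
By Lemma~\ref{tail}(iii), a given block has displacement $\xi$ and a given duration $t>H$ with probability at most $C(1+|\xi|)^{-d-3}H^{-1-\kappa}$. Summing over $t$ removes the time constraint on the other blocks. Splitting those into two groups shows that their total displacement equals $x-\xi$ with probability at most $Cj^{-d/2}(1+|\zeta|)^{-2}(1+|\xi|)^2$. Since $jH^{-1-\kappa}\asymp\chi_s(n)$, summing over $\xi$ and over the blocks, and adding \eqref{nolong}, proves \eqref{dom}.

It remains to prove \eqref{asy} along sequences with $w\to\infty$. The following contributions are $o(j^{-d/2}\chi_s(n))$:
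\begin{enumerate}
\item no long block, by \eqref{nolong};
\item a long first block, which gives $O(H^{-1-\kappa}j^{-d/2})$;
\item pairs of long blocks, which give $O(j^2H^{-1-2\kappa}j^{-d/2})$ in total, with $jH^{-\kappa}\to0$;
\item a long block such that the total duration of the others differs from $sm_s$ by more than $a\sqrt w$.
\end{enumerate}
For (iv), split the other blocks into two groups. One of them deviates in time, which has probability $o(1)$ by \eqref{stable}, and the other provides the factor $O(j^{-d/2})$.

Otherwise the long block lasts $u+O(a\sqrt w)$, which is impossible if $u<0$. If $u>0$, use Lemma~\ref{tail}(i), the second part of \eqref{bulk}, and dominated convergence in $\xi$. The parity constraint holds automatically, and we get
\[
P_j(x,n)=j\,u^{-1-\kappa}j^{-d/2}\Bigl[\phi(\zeta)\sum_\xi c(\xi)+o(1)\Bigr]
=j^{-d/2}\,\kappa\lambda s\,u^{-1-\kappa}\,[\,2\phi(\zeta)+o(1)].
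\]
For both signs of $u$, this is \eqref{asy}, by the asymptotics of $\psi$.
\end{proof}

\subsection{The local limit theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
Now $s=x_1/b$. Let $\Sigma$ be $\mu^{-1}$ times the covariance of $y(X_{T_1})$ under $\sQ_0$. Decomposing at the last renewal up to time $n$,
\begin{equation}\label{last}
\sP_0(X_n=x)=\sP_0(X_n=x,\,T_1>n)+\sum_{j\ge1}\sum_{\xi}\sum_{t\ge0}P_j(x-\xi,n-t)\,\sQ_0(X_t=\xi,\,T_1>t).
\end{equation}

\paragraph{Step 1: truncation.}
Fix $\frac12<\beta<\min(1,1/\kappa)$. Let $\mathcal B$ be the event that one of the first $x_1+1$ blocks has radius larger than $s^{1/4}$, or that $|X_{T_j}-j\mu d_\alpha|>s^\beta$ for some $j\le x_1+1$.

If $X_n=x$, then $T_{x_1+1}>n$, so one of these blocks lasts more than $n/(x_1+1)$. For a given block, this has probability $O(s^\kappa n^{-\kappa})$. If its radius exceeds $s^{1/4}$, Lemma~\ref{tail}(iii) gives a further factor $O(s^{-\infty})$. If not, $\mathcal B$ forces an event of probability $O(s^{-\infty})$ on the other blocks, by Lemma~\ref{radius}. Thus
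\[
\sP_0(X_n=x,\ \mathcal B)=n^{-\kappa}\,O(s^{-\infty}).
\]
This is negligible, because the right-hand side of \eqref{eq:main} is at least $s^{-C}n^{-\kappa}$ in the stated range. So in \eqref{last} we need only keep the terms with $|\xi|\le s^{1/4}$ and $|j\mu-s|\le Cs^\beta$.

\paragraph{Step 2: the sum over $j$.}
For these $j$, we have $j\mu/s\to1$ and $j\mu\,m_{j\mu}-sm_s=o(s^{1/\kappa})$. Hence $\chi_{j\mu}\asymp\chi_s$ and $\psi_{j\mu}=\psi_s+o(\chi_s)$, uniformly. By \eqref{asy}, the sum over $j$ is a Riemann sum for the integral of $\phi$ along a line parallel to $d_\alpha$, and \eqref{dom} controls its tails. Therefore, uniformly over $(\xi,t)\in\LL$ with $|\xi|\le s^{1/4}$,
\[
\sum_jP_j(x-\xi,n-t)=\frac2{b\mu}\,g_s(y)\bigl[\psi_s(n-t)+o(\chi_s(n-t))\bigr].
\]
Put $\bar F(t)=\sQ_0(T_1>t)/\mu\sim\lambda t^{-\kappa}$. By Lemma~\ref{tail}(ii) and (iii), the sum of $\sQ_0(X_t=\xi,T_1>t)$ over $|\xi|\le s^{1/4}$ is equivalent to $\mu\bar F(t)$, uniformly in $t$.

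Write $a=s^{1/\kappa}$, $u=n-sm_s$ and $w=u/a$. It remains to show that
\begin{equation}\label{conv}
\sum_{t\ge0}\bar F(t)\,\psi_s(n-t)\sim\Bigl(m_s+\frac u{\kappa s}\Bigr)\psi_s(n),
\end{equation}
and that the same sum with $\chi_s$ is of at most this order.

\paragraph{Step 3: the last block.}
By passing to subsequences, we may assume that $w$ tends to $+\infty$, or to a point where $\psi>0$.

Suppose that $w\to+\infty$, so that $\psi_s(n)\sim\kappa\lambda su^{-1-\kappa}$. Fix a small $\varepsilon>0$. For $t\le\varepsilon u$, we have $\psi_s(n-t)=(1+O(\varepsilon))\psi_s(n)$. In each of the cases $\kappa<1$, $\kappa=1$ and $\kappa>1$,
\[
\sum_{t\le\varepsilon u}\bar F(t)=m_s+o(m_s+u/s).
\]
The weights $\psi_s(n-t)$ have total mass tending to $1$, and concentrate on $|t-u|\le a\sqrt w$. So the terms $t>\varepsilon u$ have sum equivalent to $\lambda u^{-\kappa}\sim\frac u{\kappa s}\psi_s(n)$. Letting $\varepsilon\to0$ gives \eqref{conv}.

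Suppose that $w$ is bounded and $\kappa\ge1$. The terms $t\le\varepsilon a$ give $(1+O(\varepsilon))m_s\psi_s(n)$. The others give $O((\varepsilon a)^{-\kappa})=o(m_s/a)$. Since $u/s=o(m_s)$, \eqref{conv} follows.

Suppose that $w$ is bounded and $\kappa<1$. The left-hand side of \eqref{conv} is a Riemann sum, equivalent to
\[
\frac\lambda s\int_0^wt^{-\kappa}\psi(w-t)\,dt=\frac{w\,\psi(w)}{\kappa s}=\frac u{\kappa s}\,\psi_s(n).
\]
The first equality is obtained by differentiating the Laplace transform of $Z_1$.

In all three cases $\chi_s(n)\asymp\psi_s(n)$, and $\chi_s$ is at most $1/a$ and has bounded total mass. Splitting at $t=u/2$ in the first case, and at $t=a$ in the others, gives the required bound for $\chi_s$.
\end{proof}

\subsection{The functional limit theorem}

\begin{proof}[Proof of Theorem~\ref{functional}]
We use inversion, as in \cite{Per}. By Lemma~\ref{tail}(ii) and the functional limit theorem for i.i.d.\ sums \cite[Section 4.5]{Whi}, $a_n^{-1}(T_{\lfloor nt\rfloor}-n\tau t)$ converges in $J_1$ to $Z_{\mu t}=Z_{\tau t/m}$. For $\kappa=2$, this uses $\EQ[T_1^2\mathbf 1_{T_1\le t}]\sim2\mu\lambda\log t$.

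Let $k(t)=\max\{j:T_j\le t\}$. By the inversion theorem with centring \cite[Theorem 13.7.1]{Whi}, $a_n^{-1}(k(nt)-nt/\tau)$ converges in $M_1$ to $-Z_{t/m}/\tau$.

Since $k(i)\le i$, Lemma~\ref{radius} and Kolmogorov's inequality show that $\max_{i\le n}|X_i-k(i)\mu d_\alpha|$ is $O(\sqrt n)$ in probability. As $k$ is non-decreasing, the same holds for $S_i-k(i)\mu\langle d_\alpha,\hat u\rangle$. Now $\sqrt n=o(a_n)$ and $\mu d_\alpha/\tau=v$, which gives the other two limits.

Finally, for $\kappa<2$, $Z$ has the law of $(\lambda\Gamma(1-\kappa)\cos\frac{\pi\kappa}2)^{1/\kappa}\mathcal S^\kappa$. The value of $c_3$ follows from \eqref{constants} and the reflection formula.
\end{proof}

\paragraph{Remark.}
The first limit passes to any other renewal structure $(\hat T_j)$ with square-integrable displacements, such as those of \cite{Per}. If the mean displacement is $\hat\mu d_\alpha$, then $k(\hat T_j)=j\hat\mu/\mu+O(\sqrt j)$ in probability. Hence $(\hat T_j-j\hat\mu m)/a_j\Rightarrow Z_{\hat\mu}$, and for i.i.d.\ sums this implies convergence in $J_1$.

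\section*{Appendix}

We prove the planar estimate used in Lemma~\ref{pyramid}, with the notation of that proof.

\begin{lemma}\label{planar}
Let $d=2$, and fix $\delta$ and $K'$. Let $-L/2\le k\le0$ and $x=(j,i_0)$, with $\rho(x)\ge k+2r$ and $j\le3L/2$. With probability $1-O(L^{-\infty})$, uniformly in $k$ and $x$, more than $K'$ of the sites $(j,i)$, $i_0\le i<i_0+r$, satisfy $\pi^k(j,i)\ge L^{-\delta}$.
\end{lemma}

\begin{proof}
Let $D'$ be the part of $D_k$ strictly below level $j$. It is connected. Its sites at level $j-1$ are $w_i=(j-1,i)$, for $i$ in an interval $\Lambda\supset[i_0,i_0+r)$ of length $O(L)$.

Build the stationary flow of $D'$ as follows. On the \emph{side} edges, which enter from $\{\rho=k\}$, keep the inputs of $D_k$. On the edges from $(j,l)$ to $w_l$, take new Gamma inputs $\xi_l$ of shape $\alpha_-$. Let $u_i(y)$ be the quenched probability, from $y$, of leaving $D'$ at $(j,i)$. The output at $(j,i)$ is
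\[
\eta_i=\beta_i+\sum_{l\in\Lambda}S_{li},\qquad\text{where}\quad
\beta_i=\sum_{e\text{ side}}z_e\,u_i(\ove),\quad S_{li}=\xi_l\,u_i(w_l).
\]
By Lemma~\ref{burke}, the $\eta_i$ are independent Gamma variables of shape $\alpha_+$. Also $\pi^k(j,i)\ge\beta_i$, so it suffices to bound $\beta$ from below. We write $\beta(J)=\sum_{i\in J}\beta_i$, and similarly for $\xi$ and $\eta$.

\paragraph{Step 1: planarity.}
If $i'$ lies strictly between $l$ and $i$, then
\begin{equation}\label{fomin}
S_{li}\,\beta_{i'}\le S_{li'}\,\beta_i .
\end{equation}
This is a case of Fomin's inequalities \cite{Fom}; here is a direct proof. If \eqref{fomin} fails, there are a side edge ending at some $y$, and $c>0$, such that $F=u_i-cu_{i'}$ satisfies $F(y)<0<F(w_l)$. By the maximum principle, a simple path in $D'\cap\{F>0\}$ joins $w_l$ to $w_i$, and a path in $D'\cap\{F<0\}$ joins $y$ to $w_{i'}$. Close the first path along level $j$. The resulting circuit surrounds $w_{i'}$. It does not surround $y$, which is joined to infinity through $\{\rho\le k\}$. So the two paths share a site, which is impossible.

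\paragraph{Step 2: typical inputs and outputs.}
Fix a large integer $p$. Let $\zeta_l$ be the quenched probability that the walk from $w_l$ leaves $B(w_l,R_0)$ before reaching level $j$. By Theorem~\ref{known}, $\EE[\zeta_l]\to0$ as $R_0\to\infty$. The variables $\xi_l\zeta_l$ have finite range of dependence and exponential moments. So we can fix $R_0$ such that, with probability $1-O(L^{-\infty})$, we have $\max_i\eta_i\le r^{3/4}$, and every interval $J\subset\Lambda$ with $|J|\ge r$ satisfies
\[
\xi(J)\le(\alpha_-+\tfrac b8)|J|,\qquad
\bigl|\eta(J)-\alpha_+|J|\bigr|\le\tfrac b8|J|,\qquad
\sum_{l\in J}\xi_l\zeta_l\le\frac{b\,|J|}{16(2p+1)} .
\]

\paragraph{Step 3: from one scale to the next.}
Let $I\subset\Lambda$ be an interval with $|I|\ge r$, and let $I'\subset I$ omit at most $K'$ points. For large $L$, $\eta(I')\ge(\alpha_+-b/4)|I|$.

Let $J^-$ and $J^+$ be the two intervals of length $p|I|$ adjacent to $I$. The inputs indexed by $J^-\cup I\cup J^+$ send to $I$ a flow of at most
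\[
(\alpha_-+\tfrac b8)(|I|+2R_0)+\tfrac b{16}|I|\le(\alpha_-+\tfrac b4)|I|.
\]
If $\Lambda$ has points beyond $J^+$, then $J^+\subset\Lambda$. Summing \eqref{fomin} over these points $l$, over $i\in I'$ and over $i'\in J^+$ shows that they send to $I'$ at most $\beta(I')\,\eta(J^+)/\beta(J^+)$. The same holds for $J^-$.

Let $\Theta(n)$ be the minimum of $\beta(J)/n$ over the intervals $J\subset\Lambda$ of length $n$, with $\Theta(n)=\infty$ if there is none. We have shown that
\[
\frac b2\,|I|\le\beta(I')\Bigl(1+\frac{4\alpha_+}{\Theta(p|I|)}\Bigr),
\qquad\text{so}\qquad
\frac{\beta(I')}{|I|}\ge c_1\min\bigl(1,\Theta(p|I|)\bigr),
\]
where $c_1=b/(2+8\alpha_+)<1$ does not depend on $p$.

Iterate this with $I'=I$ at the lengths $pr,p^2r,\dots$, and then apply it to $I=[i_0,i_0+r)$. For every $I'\subset I$ omitting at most $K'$ points, we obtain $\beta(I')/r\ge c_1^{1+\log_p|\Lambda|}$. If $p$ was chosen large enough, this is at least $L^{-\delta}$ for large $L$. Hence more than $K'$ points of $I$ satisfy $\beta_i\ge L^{-\delta}$.
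\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{Ber} Q. Berger. Strong renewal theorems and local large deviations for multivariate random walks and renewals. \emph{Electron. J. Probab.} 24, 2019.
\bibitem{BRS} \'E. Bouchet, A. F. Ram\'irez and C. Sabot. Sharp ellipticity conditions for ballistic behavior of random walks in random environment. \emph{Bernoulli} 22, 2016.
\bibitem{Don89} R. A. Doney. A large deviation local limit theorem. \emph{Math. Proc. Cambridge Philos. Soc.} 105, 1989.
\bibitem{Don91} R. A. Doney. A bivariate local limit theorem. \emph{J. Multivariate Anal.} 36, 1991.
\bibitem{ESTZ} N. Enriquez, C. Sabot, L. Tournier and O. Zindy. Stable fluctuations for ballistic random walks in random environment on $\ZZ$. arXiv:1004.1333.
\bibitem{Fom} S. Fomin. Loop-erased walks and total positivity. \emph{Trans. Amer. Math. Soc.} 353, 2001.
\bibitem{LL} G. F. Lawler and V. Limic. \emph{Random Walk: A Modern Introduction}. Cambridge University Press, 2010.
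\bibitem{NPZ} J. Norris, Y. Peres and A. Zhai. Surprise probabilities in Markov chains. arXiv:1408.0822.
\bibitem{OAI} OpenAI. Directional transience implies ballisticity. Preprint, github.com/openai/math, 2026.
\bibitem{Per} A. Perrel. Limit theorem for subdiffusive random walk in Dirichlet random environment in dimension $d\ge3$. arXiv preprint, April 2024.
\bibitem{PS} A. Perrel and C. Sabot. Invariant measure for the process viewed from the particle for 2D random walks in Dirichlet environment. Preprint.
\bibitem{Pou} R. Poudevigne. Limit theorem for sub-ballistic random walks in Dirichlet environment in dimension $d\ge3$. arXiv:1909.03866.
\bibitem{RRSW} A. F. Ram\'irez, L. Rolla, C. Sabot and W. Weng. Local geometry of large deviations near the origin of random walks in random environment. arXiv:2612.31284.
\bibitem{Sab11} C. Sabot. Random walks in random Dirichlet environment are transient in dimension $d\ge3$. \emph{Probab. Theory Related Fields} 151, 2011.
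\bibitem{Sab13} C. Sabot. Random Dirichlet environment viewed from the particle in dimension $d\ge3$. \emph{Ann. Probab.} 41, 2013.
\bibitem{ST} C. Sabot and L. Tournier. Random walks in Dirichlet environment: an overview. \emph{Ann. Fac. Sci. Toulouse Math.} 26, 2017.
\bibitem{SZ} A.-S. Sznitman and M. Zerner. A law of large numbers for random walks in random environment. \emph{Ann. Probab.} 27, 1999.
\bibitem{Tou09} L. Tournier. Integrability of exit times and ballisticity for random walks in Dirichlet environment. \emph{Electron. J. Probab.} 14, 2009.
\bibitem{Tou15} L. Tournier. Asymptotic direction of random walks in Dirichlet environment. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 51, 2015. arXiv:1205.6199.
\bibitem{Whi} W. Whitt. \emph{Stochastic-Process Limits}. Springer, 2002.
\bibitem{Zol} V. M. Zolotarev. \emph{One-dimensional Stable Distributions}. American Mathematical Society, 1986.
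\end{thebibliography}

\end{document}
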